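\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of the six-neuron counterexample\\
to the target-free clique conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
According to the target-free clique conjecture, only target-free cliques can
support stable fixed points in a nondegenerate combinatorial threshold-linear
network (CTLN).  Geneson refuted it with a six-vertex graph that is not a
clique, but whose CTLN at $\delta=29\varepsilon/25$ is nondegenerate and has a
stable fixed point of full support for all small $\varepsilon>0$.  We give a
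short proof of this theorem, for the same graph and parameters.  One identity
for a vector of quartic polynomials supplies both the fixed point and the
spectrum, and stability comes down to the real and imaginary parts of a single
equation.  The argument applies unchanged to every rational ratio
$1<\delta/\varepsilon\leq29/25$.
\end{abstract}

\section{Introduction}

A combinatorial threshold-linear network (CTLN) is a model of mutually
inhibiting neurons in which a directed graph selects, for each ordered pair of
neurons, one of the two weights $-1+\varepsilon$ and $-1-\delta$.  These
networks display a wide range of attractors \cite{MDIC2024}, and much about
their fixed points can be read from the graph \cite{CGM2019,CM2023}.

The target-free clique conjecture \cite{MDIC2024} predicted that a set of
neurons in a nondegenerate CTLN supports a stable fixed point precisely when it
is a target-free clique.  This is true for symmetric graphs \cite{CM2016}, for
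oriented graphs \cite{MDIC2024}, and for supports with at most four elements
\cite{CGM2024}.  Geneson \cite[Theorem~3.1]{Geneson2026} disproved it on six
neurons.  He also showed, in a separate theorem that we do not revisit, that it
holds on $n$ neurons once $q=\delta(1-\varepsilon)/\varepsilon$ exceeds a bound
linear in $n$.  Liu \cite{Liu2026} has since built larger counterexamples for
every $q>1$, and reports a machine-checked Lyapunov certificate for a
six-neuron example at $q=583/500$ and $\varepsilon=10^{-4}$.

Theorem~\ref{thm:main} below contains Geneson's six-neuron theorem.  The
original proof treats positivity and stability by two separate computations.
Positivity uses a rank-one lemma, a $6\times6$ determinant, and a vector with
entries of up to eight digits.  Stability uses a compression to a hyperplane,
Rouch\'e's theorem, the characteristic polynomial of a $5\times5$ matrix, and
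Routh--Hurwitz determinants of up to twenty-one digits.  Here both properties
come from the identity of Lemma~\ref{lem:identity}, which takes five lines to
check.  No determinant has to be expanded and no roots have to be counted.  The
main observation is that the quartic governing stability can be written as
\[
 6h^2-(z+1)h-2,\qquad h=z^2+z+1.
\]
In this form, taking imaginary parts shows at once that its zeros lie to the
right of the line $\re z=-1/2$.  That is what a counterexample requires, and one
short estimate then gives the constant $29/25$.

The graph, the ratio $29/25$, and the idea of letting the rank-one part of the
weight matrix dominate are all due to Geneson.  Lemma~\ref{lem:nondegenerate}
is a variant of his parity argument for nondegeneracy; see also
\cite[Lemma~2.1]{Liu2026}.  Lemma~\ref{lem:spectrum} follows the classical
high-gain feedback argument of control theory (see \cite{Ilchmann1993}).  We
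prove all the lemmas in full.

\section{Networks and nondegeneracy}\label{sec:setup}

Let $G$ be a loopless directed graph on $[n]=\{1,\ldots,n\}$.  Its
\emph{nonedge matrix} $N$ has $N_{ij}=1$ if $i\ne j$ and $j\not\to i$, and
$N_{ij}=0$ otherwise.  Thus $G$ is a \emph{clique} exactly when $N=0$.  A clique
in a larger graph is \emph{target-free} if no further vertex receives edges from
all of its members.  We write $I$ for the identity matrix, $\one$ for the
all-ones column, and $J=\one\one^T$, with sizes given by the context.

For $\varepsilon,\delta,\theta>0$, the CTLN of $G$ is the system
\begin{equation}\label{eq:dynamics}
 \dot x=-x+[Wx+\theta\one]_+,
 \qquad
 W_{ij}=
 \begin{cases}
 0,&i=j,\\
 -1+\varepsilon,&j\to i,\\
 -1-\delta,&\text{otherwise},
 \end{cases}
\end{equation}
where $[\,\cdot\,]_+$ takes the positive part of each coordinate.  The
parameters are \emph{legal} if $\varepsilon<\delta/(1+\delta)$, or equivalently
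if $q=\delta(1-\varepsilon)/\varepsilon>1$.  With $\beta=1+\delta/\varepsilon$,
we have
\begin{equation}\label{eq:A}
 A:=I-W=\varepsilon(I+\beta N)+(1-\varepsilon)J.
\end{equation}

The \emph{support} of a fixed point $x^*$ is the set of indices of its positive
coordinates.  We call $x^*$ \emph{stable} if it is locally exponentially stable:
for some $M,\alpha>0$, all solutions starting near $x^*$ obey
$\lVert x(t)-x^*\rVert\leq Me^{-\alpha t}\lVert x(0)-x^*\rVert$ for $t\geq0$.
The full support $[n]$ is \emph{permitted} if $A$ is invertible and
$A^{-1}\one>0$ entrywise.  Then $x^*=\theta A^{-1}\one$ satisfies
$Wx^*+\theta\one=x^*>0$.  So $x^*$ is a fixed point, and near it
\eqref{eq:dynamics} is the linear system $\dot x=-A(x-x^*)$.  In particular,
$x^*$ is stable if all eigenvalues of $A$ have positive real part.

Let $A_\rho$ denote the principal submatrix of $A$ on $\rho\subseteq[n]$, and
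let $A_\rho[i\leftarrow\one]$ be the result of replacing its column $i$ by
$\one$.  The CTLN is \emph{nondegenerate} if $\det A_\rho$ and
$\det A_\rho[i\leftarrow\one]$ are nonzero whenever $i\in\rho\subseteq[n]$.

\begin{lemma}\label{lem:nondegenerate}
Fix a graph $G$ and a rational number $\kappa>0$.  For all sufficiently small
$\varepsilon>0$, the CTLN of $G$ with $\delta=\kappa\varepsilon$ is
nondegenerate.
\end{lemma}

\begin{proof}
Fix $i\in\rho\subseteq[n]$ and put $C=I+\beta N_\rho$, where $\beta=1+\kappa$.
Both $\det C$ and $\det C[i\leftarrow\one]$ are values at $\beta$ of integer
polynomials with constant term $1$.  A rational root of such a polynomial is the
reciprocal of an integer, so neither value is zero.  Now
$A_\rho=\varepsilon C+(1-\varepsilon)J$.  Its determinant is a polynomial in
$\varepsilon$ that is nonzero at $\varepsilon=1$, and so has only finitely many
zeros.  Finally, subtracting $(1-\varepsilon)\one$ from every column other than
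column $i$ gives
$\det A_\rho[i\leftarrow\one]
=\varepsilon^{|\rho|-1}\det C[i\leftarrow\one]\ne0$.
\end{proof}

\section{The six-neuron counterexample}\label{sec:six}

From now on $N$ is Geneson's matrix.  Put $h=z^2+z+1$, and define
\begin{equation}\label{eq:N}
 N=
 \begin{pmatrix}
 0&0&0&0&1&1\\
 0&0&0&0&0&1\\
 0&0&0&0&0&1\\
 1&1&0&0&1&0\\
 0&0&1&1&0&0\\
 0&0&0&1&1&0
 \end{pmatrix},
 \qquad
 y(z)=
 \begin{pmatrix}
 h^2+z\\ z^2h\\ z^2h\\ (z+1)^2h\\ h^2-z-1\\ h^2+h-1
 \end{pmatrix},
\end{equation}
together with the polynomials
\[
 f=(z-2)h^2+1,
 \qquad
 g=6h^2-(z+1)h-2.
\]
The vector $y$ is found by solving $(zI-N)y=\one$ and clearing denominators.

\begin{lemma}\label{lem:identity}
For every $s\in\mathbb R$,
\begin{equation}\label{eq:identity}
 (zI-N-sJ)\,y=(f-sg)\one.
\end{equation}
\end{lemma}

\begin{proof}
We use $z^2=h-z-1$, $(z+1)^2=h+z$, and $z^3=(z-1)h+1$.  The first two relations
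show that the entries of $y$ sum to $g$, so $Jy=g\one$.  The entries of
$(zI-N)y$, of which the second and third coincide, are
\begin{align*}
 zy_1-(y_5+y_6)&=(zh^2+h-z-1)-(2h^2+h-z-2),\\
 zy_2-y_6&=\bigl((z-1)h^2+h\bigr)-(h^2+h-1),\\
 zy_4-(y_1+y_2+y_5)&=(zh^2+z^2h)-(2h^2+z^2h-1),\\
 zy_5-(y_3+y_4)&=(zh^2-h+1)-(2h^2-h),\\
 zy_6-(y_4+y_5)&=(zh^2+zh-z)-(2h^2+zh-z-1).
\end{align*}
Each right side equals $f$.
\end{proof}

\begin{lemma}\label{lem:quartic}
The polynomial $g$ has no zero in the half-plane
$H=\{z\in\mathbb C:\re z\leq-25/54\}$.
\end{lemma}

\begin{proof}
For real $z$ we have $h\geq3/4$ and $h\geq z+1$, so $g\geq5h^2-2>0$.

Suppose that $g(z)=0$ with $z=a+\ii b\in H$ and $b\ne0$.  Then $h=h(z)\ne0$, and
we may set $u=2/|h|^2$.  Dividing the equation $g(z)=0$ by $h$ gives
\[
 6h-u\bar h=z+1.
\]
Since $\im h=(2a+1)b$, the imaginary and real parts of this equation are
\begin{equation}\label{eq:parts}
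 (6+u)(2a+1)=1,
 \qquad
 (6-u)\re h=a+1.
\end{equation}
The first equation forces $a>-1/2$.  As $2a+1\leq2/27$, it also forces
$u\geq15/2$, that is, $u\leq5(u-6)$.  The second equation now yields
\[
 u\,|\re h|\leq5(a+1)<3.
\]
In particular $|\re h|<1$, so $b^2=1+a(a+1)-\re h<2$.  By the first equation
again, $u\,|\im h|=u|b|/(6+u)<|b|$.  Hence
\[
 15\leq2u=(u\re h)^2+(u\im h)^2<9+2,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:spectrum}
For all sufficiently large $s>0$, the matrix $N+sJ$ has no eigenvalue in $H$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $N+sJ$, and let $p=f-sg$, a monic
quintic.  Multiplying \eqref{eq:identity} by $\adj(zI-N-sJ)$ shows that $p$
divides $\chi y_i$ for every $i$.  The $y_i$ have no common zero, because
$y_1-y_5=2z+1$ and $y_2(-1/2)\ne0$.  Therefore $p$ divides $\chi$.  Two rows of
$N+sJ$ are equal, so $\chi(0)=0$, whereas $p(0)=-1-3s\ne0$.  Thus $\chi=zp$.

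The polynomial $6f-zg$ has degree at most four, so the rational function
$6f/g-z$ has a finite limit at infinity.  By Lemma~\ref{lem:quartic} it has no
pole in the closed set $H$.  Its modulus on $H$ is therefore at most some
constant $B$, which does not depend on $s$.  At a zero $z\in H$ of $p$, its
value would be $6s-z$, whose real part exceeds $6s$.  So there is no such zero
once $6s\geq B$.
\end{proof}

Geneson's theorem is the case $\kappa=29/25$ of the following statement.

\begin{theorem}\label{thm:main}
Let $G$ be the six-vertex graph with nonedge matrix \eqref{eq:N}, and let
$\kappa$ be a rational number with $1<\kappa\leq29/25$.  For some
$\varepsilon_0>0$, the following holds whenever $0<\varepsilon<\varepsilon_0$,
$\delta=\kappa\varepsilon$, and $\theta>0$.  The parameters are legal, the CTLN
of $G$ is nondegenerate, and the full support is permitted and carries a stable
fixed point, although it is not a clique.  Moreover,
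$q=\kappa(1-\varepsilon)$ tends to $\kappa$ as $\varepsilon\downarrow0$.
\end{theorem}

\begin{proof}
The formula for $q$ is immediate, and it shows that the parameters are legal for
small $\varepsilon$.  Nondegeneracy is Lemma~\ref{lem:nondegenerate}, and $G$ is
not a clique because $N\ne0$.

We have $2<\beta\leq54/25$.  Rewrite \eqref{eq:A} as
\[
 A=\varepsilon\beta\,(N+sJ-z_0I),
 \qquad
 s=\frac{1-\varepsilon}{\varepsilon\beta},
 \qquad
 z_0=-\frac1\beta\in\Bigl(-\frac12,-\frac{25}{54}\Bigr].
\]
As $\varepsilon\downarrow0$ we have $s\to\infty$.  So for small $\varepsilon$,
Lemma~\ref{lem:spectrum} gives $\re\lambda>z_0$ for every eigenvalue $\lambda$
of $N+sJ$.  All eigenvalues of $A$ then have positive real part, and in
particular $A$ is invertible.

At $z=z_0$ we have $h\geq3/4$, so $h^2\geq9/16$.  This exceeds each of
$-z_0<1/2$, $z_0+1\leq29/54$, and $1-h\leq1/4$.  Hence all entries of $y(z_0)$
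in \eqref{eq:N} are positive.  By \eqref{eq:identity}, $Ay(z_0)=c\one$ for a
scalar $c$, and $c>0$ because $A$ has positive entries.  Thus
$A^{-1}\one=y(z_0)/c>0$, and the full support is permitted.  As noted in
Section~\ref{sec:setup}, $\theta A^{-1}\one$ is then a stable fixed point.  None
of the smallness conditions on $\varepsilon$ involves $\theta$.
\end{proof}

\section*{Acknowledgments}

This paper was written by the AI model Claude.  No step of the proof relies on
machine computation.

\end{document}
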